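\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cA}{{\cal A}}
\newcommand{\yb}{\bar y}
\newcommand{\Ub}{\bar U}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Drell-Yan Production at Threshold to Fourth Order in QCD:\\ The Terms with Two or More Quark Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At fourth order in QCD (N$^4$LO), the threshold cross section for Drell-Yan production is known except for one soft gluon constant, which multiplies $\delta(1-z)$. We compute all terms of this constant that contain two or more closed quark loops, including the non-Abelian $C_An_f^2$ term. This gives the $n_f^2$ and $n_f^3$ parts of the N$^4$LO $\delta(1-z)$ coefficient in closed form. The same formulas reproduce the fermionic three-loop constant and the corresponding terms of the four-loop cusp and eikonal anomalous dimensions. The $n_f^1$ and $n_f^0$ terms remain undetermined.
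\end{abstract}

\maketitle

Precision studies of Drell-Yan (DY) and Higgs boson production at the LHC rely on high orders in QCD, and each new order has been reached first at threshold. The soft plus virtual (SV) part of DY production at N$^3$LO was completed by Ahmed, Mahakhud, Rana and Ravindran \cite{AMRR}, who extracted the soft constant from the Higgs result \cite{Anastasiou} and rescaled its color factor. Their result was confirmed \cite{Catani14,Li14}, and the exact N$^3$LO cross section followed \cite{DDM}. At N$^4$LO the form factors \cite{LSSS,FF4}, the cusp anomalous dimension $A$ \cite{cusp} and the eikonal anomalous dimension $f$ \cite{DMV,split} are known. They fix all plus distributions, but leave the four-loop soft constant in the $\delta(1-z)$ term open \cite{SV4}. No fourth-order Higgs result is available from which to take it. Direct calculations have so far given individual cuts, most recently the square of the one-loop double emission amplitude \cite{Banik}. The $n_f^3$ term of the constant follows from a single chain of quark bubbles \cite{chain}. To our knowledge, no term involving a non-Abelian interaction has been obtained.

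In this Letter we compute the complete $n_f^2$ term. The new ingredient is its $C_A$ part. We also derive the simpler Abelian parts, since the cross section needs them. We order the graphs by powers of $1/n_f$, as is customary for anomalous dimensions \cite{Ciuchini}, and sum their cuts before integrating. Everything then reduces to propagator integrals and one-dimensional integrals of hypergeometric functions.

In Mellin space the SV cross section factorizes as \cite{KM}
\begin{equation}
\Delta^{\rm SV}(N)=H\,S,\qquad S=\frac1{N_R}{\rm tr}\,\langle0|W^\dagger(x)W(0)|0\rangle,\qquad x=(-2iN/Q,\vec0\,).
\end{equation}
Here $H=|C|^2$ is the square of the infrared subtracted form factor. The cusp $W$ is formed by two incoming lightlike Wilson lines along $n$ and $\bar n$, in the representation $R$. We write $a_s=\alpha_s/4\pi$ and $\bar N=Ne^{\gamma_E}$, and define the soft constants by $\ln S=\sum_La_s^Lc_L$ at $\mu=Q/\bar N$.

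We work in Landau gauge, with $T_F=1/2$ and
\[
d=4-2\ep,\quad \nu=1-\ep,\quad \omega=d-1,\quad a_0=g_0^2/(4\pi)^{d/2}.
\]
The basic one-loop integral is
\begin{equation}
G(a_1,a_2)=\frac{\Gamma(\frac d2-a_1)\Gamma(\frac d2-a_2)\Gamma(a_1+a_2-\frac d2)}{\Gamma(a_1)\Gamma(a_2)\Gamma(d-a_1-a_2)},\qquad G_0=G(1,1).
\end{equation}
A gluon with $n_i$ quark bubbles carries the factor $(-b)^{n_i}$, where $b=2n_fa_0\nu G_0/\omega$, and has index $a_i=1+u_i$ with $u_i=n_i\ep$. For an $L$-loop graph we abbreviate
\begin{equation}
U_i=u_i+\ep,\quad s=U_1+U_2,\quad v=s-\ep,\quad U=L\ep,\quad \Ub=U-\ep,\quad \tilde G(U_1,U_2)=v(1-s)G(a_1,a_2).
\end{equation}

Graphs confined to one cusp are scaleless. One dressed gluon exchanged between the cusps gives $4C_Ra_0(-b)^{L-1}(N^2/Q^2)^U\sigma(U)$, where
\[
\sigma(U)=\frac{\Gamma(1-U)}{U^2\,\Gamma(1+\Ub)} .
\]
Let $k$ be the momentum flowing between the cusps, with $k^+=n\cdot k$, $k^-=\bar n\cdot k$ and $n\cdot\bar n=2$. After integration over $k_\perp$, boost invariance makes every graph a power of $m^2=k^+k^-$. Each graph is therefore a multiple of $\sigma(U)$, and we quote only this multiple. By non-Abelian exponentiation \cite{webs}, the bare result through next-to-leading order in $1/n_f$ is
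\begin{equation}\label{bare}
\ln S=4C_R\sum_L\Big(a_0\frac{N^{2\ep}}{Q^{2\ep}}\Big)^L\sigma(L\ep)\Big[\varkappa^{L-1}+\varkappa^{L-2}\big(C_A\mathfrak a_L+C_F\mathfrak b_L\big)\Big],\qquad \varkappa=-\frac b{a_0}.
\end{equation}
At four loops quartic Casimirs come with at most one quark loop, so Eq.~(\ref{bare}) contains all $n_f^2$ and $n_f^3$ terms.

We first need the three-gluon vertex. Let $k_1+k_2=k=-k_3$, and define
\[
x_i=k_i^2,\quad p_{ij}=k_i\cdot k_j,\quad q_i=k\cdot k_i,\quad \cG=x_1x_2-p_{12}^2,\quad \theta_i=x_i\frac{\partial}{\partial x_i}.
\]
For transverse polarizations $e_i$ the tensor structures are $O_0=(e_1\cdot k_2)(e_2\cdot k_3)(e_3\cdot k_1)$, $O_3=(e_1\cdot e_2)(e_3\cdot k_1)$ and the cyclic images $O_1,O_2$ of $O_3$. With Feynman parameters $\alpha_i$ and $F=\alpha_2\alpha_3x_1+{\rm cyclic}$, the quark triangle equals $-2n_fa_0$ times
\begin{equation*}
-4\Gamma(1+\ep)\,O_0\!\int_\alpha\frac{\alpha_1\alpha_2\alpha_3}{F^{1+\ep}}
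+\sum_{\rm cyc}O_3\Big[\int_\alpha\Big(\Gamma(1+\ep)\frac{\alpha_3p_{12}-x_3/2}{F^{1+\ep}}-2\Gamma(\ep)\frac{\alpha_3}{F^{\ep}}\Big)+\frac{G_0}2\big(x_1^{-\ep}+x_2^{-\ep}\big)\Big].
\end{equation*}
We write every term as a Mellin-Barnes integral over the integrand of
\begin{equation}\label{phi}
\varphi=\frac1{\Phi_0}\int\frac{dz_1dz_2}{(2\pi i)^2}\prod_{i=1}^3M(z_i)\,x_i^{z_i},\qquad M(z)=\Gamma(-z)\Gamma(\nu-z),\quad \sum_iz_i=-\ep,\quad \Phi_0=\Gamma(\ep)\Gamma(\nu)^2 .
\end{equation}
Relative to $\Phi_0\varphi/\Gamma(\omega)$, the two integrals in the bracket give $2\nu$ and $-2(\nu-z_3)/\omega$. The residues from shifting the contours cancel the bubbles. Including the tree term, the vertex is
\begin{equation}\label{vertex}
\Gamma=-2\sum_{i=1}^3O_i+\frac b{\nu^2}\Big[2\chi\,O_0-\sum_{i=1}^3w_iO_i\Big],\qquad w_i=(2\nu^2+\theta_i)\varphi,\quad \chi=\frac{\theta_i(\theta_i-\nu)\varphi}{x_i},
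\end{equation}
where $\chi$ does not depend on $i$. This has the form required by conformal symmetry \cite{BMS}. The function $\varphi$ is the scalar triangle in $d+2$ dimensions, and obeys the usual first-order equations
\begin{equation}\label{ode}
2\cG(\theta_i-\nu)\varphi=\omega\,x_ip_{jk}\varphi-\nu\,k_i\cdot\cB,\qquad \cB=\sum_jk_jx_j^\nu ,
\end{equation}
with $(i,j,k)$ a permutation of $(1,2,3)$. We set $x_3=1$ and write $\av X=\int d^dk_1\,\pi^{-d/2}x_1^{-a_1}x_2^{-a_2}X$. The same integral in $d\pm2$ dimensions is $\av X_\pm$, so that $\av{\cG X}=\frac\omega2\av X_+$.

We turn to the gluon self-energy, which is needed exactly in $\ep$. It was computed by other means in Ref.~\cite{RUVV}, and we derive the part we use. Split each polarization into components in and out of the plane of the momenta. A vertex $ZO_0+\sum Y_iO_i$ then corrects the propagator by $C_Aa_0$ times
\begin{equation*}
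\frac14\Big\langle2\nu\sum_i\frac{Y_i^2}{x_i}+\frac{(Z\cG+\sum_iY_ip_{jk})^2}{x_1x_2}\Big\rangle_+\equiv{\cal Q}+b\,{\cal Q}'+b^2{\cal Q}'' .
\end{equation*}
By Eq.~(\ref{ode}), the quark loop part of $Z\cG+\sum Y_ip_{jk}$ is $b(\omega x_1x_2\varphi-\nu{\cal P})/(\nu\cG)$, with ${\cal P}=\sum_ip_{ij}p_{ik}x_i^\nu$. The poles in $\cG$ cancel in ${\cal Q}'$, and
\begin{align}
{\cal Q}&=\frac14\Big\langle(8\nu+2)\sum_i\frac1{x_i}+\frac{x_1^2+x_2^2+1}{x_1x_2}\Big\rangle_+,&
{\cal Q}'&=\Big\langle2\omega\varphi\sum_i\frac1{x_i}+\frac{\sum_ip_{jk}x_i^\nu}{x_1x_2}\Big\rangle_+ .
\end{align}
The ghost loop adds ${\cal Q}_{\rm gh}=G_0/(4\omega)$.

Equation~(\ref{ode}) says that $\varphi\,\cG^{\nu+1/2}(x_1x_2x_3)^{-\nu}$ has elementary derivatives, so we can integrate by parts in the $x_i$. For $I_n(a_1,a_2)=\av{\varphi^n}_+$ this gives
\begin{align}
&I_1(a_1,a_2)=-\frac{\nu\,\av{k_3\cdot\cB}}{\omega(d-a_1-a_2)},\nonumber\\
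&(a_2-a_1)I_2(a_1,a_2)+(a_1+a_2-d)\big[I_2(a_1-1,a_2)-I_2(a_1,a_2-1)\big]=2\nu\big[I_1(a_1-\nu,a_2)-I_1(a_1,a_2-\nu)\big],\nonumber\\
&(4\nu+3-2a_1-a_2)I_2(a_1,a_2-1)+(\omega-a_2)\big[I_2(a_1-1,a_2)-I_2(a_1,a_2)\big]=2\nu\big[I_1(a_1-\nu,a_2)-I_1(a_1,a_2)\big].\label{rec}
\end{align}
The first line expresses ${\cal Q}'$ through $G$ functions.

The two-triangle term ${\cal Q}''$ is needed only for $a_1=a_2=1$. In its $\varphi^2$ part, the poles in $\cG$ are removed by integrating by parts with the vector field
\[
\frac1{x_1x_2}\Big[\frac{2\nu}{\omega}\Big(\frac{\theta_1}{x_1}+\frac{\theta_2}{x_2}\Big)+\Big(\frac{8\nu-2}\omega+\frac{p_{12}}\cG\Big)\theta_3\Big].
\]
The terms linear in $\varphi$ are removed by $x_i^\nu\theta_i/(x_1x_2\cG)$ and $x_{1,2}^\nu(q_2\theta_1-q_1\theta_2)/(x_1x_2\cG)$. What remains is
\begin{align}
4\nu^4{\cal Q}''={}&2\nu\omega\big[2\nu(2\nu^2-\nu+1)I_2(2,1)+(2\nu^3+9\nu^2-6\nu+1)I_2(1,1)\big]\nonumber\\
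&+\nu^3\Big\langle\frac{\omega(x_1^\nu-x_2^\nu)^2}\cG-\frac{\omega\cB^2}{\cG^2}+\sum_i\frac{(k_i\cdot\cB)^2}{2x_i\cG^2}+\frac{\nu{\cal P}^2}{x_1x_2\cG^2}\Big\rangle_+ .
\end{align}
Equations~(\ref{rec}) lead to $I_2(0,0)=-2\nu^2K_+(\ep-1)/(\omega G_0)$. Here $K(a)$ is the two-loop kite integral with central index $a$ and all other indices one, and $K_+$ is its $(d+2)$-dimensional version. With $T(a)=G(1,a)G(1,a+\ep)$, the Gram determinant formula and the triangle rule give
\begin{align}
2\nu\omega K_+(a)&=2G_0G(\ep-1,a)+4T(a-1)-K(a-1)-K(a-2),\nonumber\\
(1-a-2\ep)K(a)&=(a+\ep)K(a+1)+2(1-2a-3\ep)T(a+1).\label{kite}
\end{align}
In terms of $G_a=G(\ep,1)$, $G_b=G(2\ep-1,1)$ and $G_c=G(\ep,\ep)$ we find
\begin{align}
{\cal Q}''={}&\frac{1-5\nu+7\nu^2+3\nu^3-14\nu^4}{2\nu^3\ep}\Big[2G_a-G_b+G_c-\frac{G_0}2-\frac{K(\ep-1)}{G_0}\Big]+\frac{(3\nu-1)G_b}{2(2\nu-1)}+\frac{\ep G_0}4\nonumber\\
&-\frac{2\nu^2-\nu+1}\ep\Big[G_0+\frac{2(3\nu-1)}\ep G_a+\frac{1+5\nu-12\nu^2}{(2\nu-1)\ep}G_b-\frac{2G_c}{2\nu-1}\Big]\nonumber\\
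&+\frac{5-8\nu-12\nu^2}{\omega\ep}G_b+\frac{2\nu-1}{2\nu\omega}\Big[(2\nu+3)G_0+\frac{2(8\nu^2+6\nu-3)}\ep G_a-\frac{3(2\nu-1)(\nu+1)}{\ep^2}G_c\Big].
\end{align}
The only integral here that is not a product of $\Gamma$ functions is known \cite{Kazakov}:
\begin{equation*}
K(1+\ep)=\ep^2(1-2\ep)G_0^2\big[6\zeta_3+9\zeta_4\ep+102\zeta_5\ep^2+(240\zeta_6-78\zeta_3^2)\ep^3+\dots\big].
\end{equation*}

The last self-energy graphs are quark loops with one internal gluon of index $a$. They add $ba_0[C_F\pi-\frac12C_A(\pi-\pi_s)]$ to the polarization. The function $\pi$ is the Abelian polarization \cite{QED}. The Dirac trace gives
\begin{align}
G_0\pi(a)={}&4\ep\,G(1,a)G(1,a-\nu)+8T(a)+8T(a-1)-\frac{8\nu^3T(a)}{(3-a-2\ep)(3-a-3\ep)}\nonumber\\
&-2K(a)-2(2+\ep)K(a-1)-2K(a-2).
\end{align}
The function $\pi_s$ is the transverse projection of the graphs with a quark self-energy insertion:
\[
\pi_s(1)=0,\qquad \pi_s(1+\ep)=-\frac{2\ep\nu\omega^2\,T(1+\ep)}{(1+\ep)(2-3\ep)(3-4\ep)G_0}.
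\]

Next come the graphs with several gluons on the Wilson lines. Crossed ladders enter $\ln S$ with the color factor $-C_RC_A/2$. For the metric part of the propagators, only $n$--$\bar n$ exchanges between different cusps survive, and each gives $2\sigma(U_i)$. Exchanges between different pairs of lines always cross. Two exchanges between the same pair cross with relative weight $U_1^2/s^2$, where gluon 1 is the inner one. A longitudinal gluon integrates to its end points, which gives $-\frac12\av{2/x_1-\cG/(\omega x_1x_2)}$. Symmetrized in $1\leftrightarrow2$, the sum is
\begin{equation}
{\cal L}=\tilde G\Big[-\frac{U_1^2+U_1U_2+U_2^2}{U_1^2U_2^2}+\frac1{2U_1a_1}+\frac1{2U_2a_2}+\frac1{4a_1a_2(1-s)}\Big].
\end{equation}

In the vertex graphs, gluon 3 ends on one cusp and gluons 1 and 2 end on the other. The two currents are
\begin{equation*}
j=\frac n{k^+}-\frac{\bar n}{k^-},\qquad J^{\mu\rho}=\frac{n^\mu n^\rho}{k_2^+k^+}-\frac{\bar n^\mu n^\rho}{k_1^-k_2^+}+\frac{\bar n^\mu\bar n^\rho}{k_1^-k^-}.
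\end{equation*}
Such a graph and its mirror image contribute $-C_Aa_0\av{\Gamma/j^2}$, with $e_3=j$ and $e_1e_2$ the transverse projection of $J$. Let $\xi=k_2^+/k^+$, $\eta=k_1^-/k^-$ and $D=-m^2(1-\xi-\eta)^2/4$. The Ward identities $k_1\cdot J=-j$ and $J\cdot k_2=j$ give
\begin{align}
\frac{O_0}{j^2}&=\frac D{\xi\eta}-\frac{Dq_1q_2}{x_1x_2},\qquad
\frac{O_3}{j^2}=\frac12\Big(\frac1{\xi\eta}-\frac1\xi-\frac1\eta\Big)+\frac{D(x_1+x_2+p_{12})}{x_1x_2},\nonumber\\
\frac{O_1}{j^2}&=-\frac12\Big(\frac1{\xi\eta}-\frac1\xi+\frac1\eta\Big)+\frac{q_1}{x_1}-\frac{Dq_1}{x_1x_2},\label{Oj}
\end{align}
and $O_2$ follows from $1\leftrightarrow2$, $\xi\leftrightarrow\eta$. Against functions of the $x_i$ alone, $D$ averages to $\cG/\omega$. With Schwinger parameters $t_1=\tau/\beta$ and $t_2=\tau/(1-\beta)$, the factors $1/\eta$ and $1/\xi$ average to $1/\beta$ and $1/(1-\beta)$.

Only $1/\xi\eta$ is sensitive to the $i0$ prescription. In position space, let gluon 3 end in the future of the other cusp. The two incoming lines are timelike to that point and spacelike to each other. The integral along them is therefore
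\[
\int_0^\infty ds_1ds_2\,\big[t_1+t_2+t_2s_1+t_1s_2-t_3s_1s_2\pm i0\big]^{U-1}.
\]
Homogeneity and the spectral condition extend the result to all other end points. The mirror graph is the complex conjugate, so a principal value remains. It depends only on $w=t_3(t_1+t_2)/(t_1t_2+t_2t_3+t_3t_1)$, and the $\beta$ integral factorizes:
\begin{align}
\Big\langle\frac1{\xi\eta}\Big\rangle&=\frac{\Gamma(-U_1)\Gamma(-U_2)}{\Gamma(-s)\Gamma(a_1)\Gamma(a_2)}\,\frac{U\,\Gamma(1+\Ub)\,h(v)}{\Gamma(1+\Ub-v)}\equiv-\frac{\tilde G\,\hat h(v)}{U_1U_2},\qquad
h(v)={\rm PV}\!\int_0^1\!dw\,dw'\,\frac{w^{\Ub-v}(1-w)^v}{w'^{\,1+U}(w-w')},\label{hdef}\\
\hat h(v)&=\pi U\cot(\pi U)\frac{\Gamma(\nu-v)\Gamma(1+\Ub)}{\Gamma(\nu)\Gamma(1+\Ub-v)}+U(v+\ep)\sum_{n\ge1}\frac1{(n+\Ub)(n+U)}\prod_{l<n}\Big(1-\frac v{l+\Ub}\Big).\nonumber
\end{align}
The tree vertex thus contributes
\begin{equation}
{\cal V}=\tilde G\Big[\frac{\hat h(v)+s/v}{U_1U_2}+\frac2{1-s}\Big(\frac1{a_1}+\frac1{a_2}\Big)+\frac{(1-U_1)(1-U_2)}{a_1a_2\,v(1-s)(2-s)}\Big].
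\end{equation}

The quark triangle contributes $-b\,{\cal T}/\nu^2$, where ${\cal T}=\av{(2\chi O_0-\sum w_iO_i)/j^2}$ and now $U=s+U_3$. Inserting Eq.~(\ref{phi}) shifts the indices in the formulas above by $u_i\to u_i-z_i$. The term $D/\xi\eta$ needs two further identities. First, if $\Phi/[\beta(1-\beta)]$ is the Gaussian average of $1/\xi\eta$, then
\[
-\frac{4D}{\xi\eta}\to\frac{(\tau\partial_\tau-1)\Phi+1-2\beta(1-\beta)}{\tau\beta(1-\beta)} .
\]
Second, integration by parts in $w$ gives $v\,h(v-1)+(v+\ep)h(v)=B(1+\Ub-v,v)$.

The Mellin-Barnes integrand now factorizes into one function per gluon. Put $V_i=(U_1,U_2,-s)$, $y=1/(1+t)$ and $\yb=1-y$. The inverse Mellin transforms are
\begin{align}
E_i(t)&=\int\frac{dz}{2\pi i}\,t^z\frac{M(z)\Gamma(z-V_i)}{\Gamma(\nu+V_i-z)}=C_i\,y^{-V_i}A_i,\qquad A_i={}_2F_1(-V_i,V_i;\nu;y),\quad C_i=\frac{\Gamma(-V_i)\Gamma(\nu-V_i)}{\Gamma(\nu)},\nonumber\\
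E(t)&=U\,\Gamma(1+\Ub)\int\frac{dz}{2\pi i}\,t^z\frac{M(z)\,h(s+z)}{\Gamma(1+u_3-z)\Gamma(-s-\ep-z)} .
\end{align}
Let $\theta=t\partial_t$ and $c=\nu^2-\ep/2$, and let $\vartheta_i=U_i-\theta$ act on $E_i$ alone. Then
\begin{align}
{\cal T}={}&\frac1{\Phi_0}\int_0^\infty dt\,t^{\ep-1}\Big\{E_1E_2\Big[(c-\theta)E-\frac{1+U}2(\theta+s)(tE)+\frac U2\theta(\theta-\nu)E_3\Big]\nonumber\\
&\qquad+E_3\Big[\sum_{i=1,2}\Big(\frac t2\vartheta_i(1-\vartheta_i)-(c-U_i+\vartheta_i)\vartheta_i\Big)-\vartheta_1\vartheta_2\Big]E_1E_2\Big\}\nonumber\\
&-2\nu^2\Big\langle\varphi\Big(\frac{q_1}{x_1}+\frac{q_2}{x_2}\Big)\Big\rangle
+\Big\langle\frac{\nu(1-2\nu)\,k_3\cdot\cB}{4\cG^2}+\frac{\nu^2}{2x_1x_2}\Big[1+\frac{p_{12}(q_2x_1^\nu+q_1x_2^\nu)}\cG\Big]\Big\rangle_+ .\label{T}
\end{align}
The last line and the $\vartheta_1\vartheta_2$ term are the parts of Eq.~(\ref{Oj}) without eikonal denominators, simplified by Eq.~(\ref{ode}). The same equation also gives
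\begin{equation*}
U_1\Big\langle\frac{\varphi q_1}{x_1}\Big\rangle=\Big(s-\frac12\Big)\av\varphi+\frac\nu2\Big\langle\frac{x_2^\nu-1}{x_1}\Big\rangle,\qquad
s\Big(\nu-\frac12\Big)\av\varphi=\frac1{\Phi_0}\int dt\,t^{\ep-1}E_3\,\vartheta_1\vartheta_2E_1E_2+\frac\nu2\av{k_3\cdot\cB}_- .
\end{equation*}

To reduce Eq.~(\ref{T}), define $R_i=yA_i'$ and $B_i=V_iA_i-R_i$. The recurrence for $h$ implies $E=C_3y^s(\Lambda+\yb P)$, where
\begin{align}
&\Lambda=U\cA-(s+U)A_3,\qquad P=-U\cA-\frac Us\,y\cA'-B_3,\nonumber\\
&y\yb\cA''+\big[1+\Ub-(1+U)y\big]\cA'-sU_3\cA=-\frac{s\Ub A_3}y .\label{Aode}
\end{align}
The pole at $z=-s$ fixes $\cA\to1+s\Psi-s\ln y$ as $y\to0$, with
\[
\Psi=\psi(1)+\psi(\nu)-\psi(1+s)-\psi(\nu+s)-\psi(1-U)+\psi(1+\Ub).
\]
These functions obey
\begin{align*}
\theta A_i&=\yb B_i,&\theta B_i&=-V_i(V_i-\ep)A_i+(2V_i\yb-\ep)B_i,\\
\theta\Lambda&=\yb(sP-UB_3),&\theta P&=u_3\Lambda+[(U_3-s)\yb-\ep]P+U\yb B_3 .
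\end{align*}
Here $\theta$ also acts on the factors $y^{-V_i}$ and $y^s$, which cancel in every triple product $X$. The total derivatives $\theta(t^\ep\yb X)$ and $\theta(t^{1+\ep}X)$ eliminate the weights $\yb^2$ and $t$ from Eq.~(\ref{T}). Only the integrals
\[
[X]_0=\int_0^1\frac{dy}y\,t^\ep X,\qquad [X]_1=\int_0^1\frac{dy}{\yb}\,t^\ep X,\qquad [X]=[X]_0+[X]_1
\]
remain. The derivatives $\theta(t^\ep X)$ relate these to one another, as listed in the Appendix. With ${\cal C}=C_1C_2C_3/\Phi_0$, the result is
\begin{align}
{\cal T}={}&{\cal C}\Big[\nu^2{\cal M}+{\cal N}+\frac{{\cal X}_1}{2(1-U+2U_2)}+\frac{{\cal X}_2}{2(1-U+2U_1)}+\frac{\cal Y}{1+U-2\ep}\Big]\nonumber\\
&+b_3\Big[\frac\nu\omega-\frac\nu2-\frac{2(\nu^2+U_1U_2)}{1-2\ep}-\frac{\nu^3}s\Big(\frac{U_2}{U_1a_1}+\frac{U_1}{U_2a_2}\Big)+\frac{\nu^2U_1U_2}{2s(1-s)a_1a_2}\Big]\nonumber\\
&+\Big\{b_1\Big[\frac\nu2+\frac{2s(\nu^2+U_1U_2)}{U_1(1-2\ep)}+\frac{\nu^3}{\nu-s}\Big(\frac{\nu-U_1}{U_2a_2}-\frac1{U_1}\Big)\nonumber\\
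&\qquad\quad-\frac{\nu(\nu-U_1)}{\omega(\nu-s)}\Big(1-\frac{\nu U_2(2a_2-\omega)}{2a_2U_1(1+\nu-s)}\Big)\Big]+(1\leftrightarrow2)\Big\}.\label{Tred}
\end{align}
The boundary terms at $t=0$ are $b_3=s\tilde G(U_1,U_2)/(U_1U_2)$ and $b_1=U_1\tilde G(U_1+\ep,U_2)/(sU_2)$. Setting $W=P+\Lambda$, $P_*=P+B_3$ and $\Lambda_*=u_3\Lambda-s(s+\ep)A_3$, the integrals are
\begin{align*}
{\cal M}&={\cal F}-s[A_1A_2A_3]+[(B_1A_2+A_1B_2)A_3]_0+2s{\cal K},\\
{\cal F}&=[A_1A_2(\Lambda+\yb P)],\qquad {\cal K}=[A_1A_2A_3]_1-\frac{[R_1R_2R_3]_0}{sU_1U_2},\\
{\cal N}&=\big[R_1R_2W-U_1U_2A_1A_2\Lambda+(U_2^2B_1A_2+U_1^2A_1B_2)A_3\big]_0+U_1U_2\big(2s{\cal K}-(2s+\ep)[A_1A_2A_3]\big),\\
{\cal X}_1&=\big[\big((1-2\ep)B_1B_2-U_1u_1A_1B_2-U_2u_2B_1A_2\big)P_*+B_1B_2\Lambda_*\big]_0\\
&\quad-2U_2\big[(\nu B_1-U_1u_1A_1)A_2P_*+B_1A_2\Lambda_*\big]_0,\\
{\cal Y}&=\big[(U_1B_1R_2+U_2R_1B_2)W-U_3R_1R_2P\big]_0 ,
\end{align*}
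and ${\cal X}_2$ follows from $1\leftrightarrow2$. Everything so far is exact in $\ep$. The expansions we need are derived in the Appendix and listed in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{llrrrrrrrr}
\hline\hline
&&$1$&$\zeta_2\ep^2$&$\zeta_3\ep^3$&$\zeta_4\ep^4$&$\zeta_5\ep^5$&$\zeta_2\zeta_3\ep^5$&$\zeta_6\ep^6$&$\zeta_3^2\ep^6$\\\hline
$\hat h$&(1,2)&$1$&$-2$&$-14$&$-25$&$-86$&$-4$&$-991/6$&$-14$\\
&(1,3)&$1$&$-9$&$-36$&$-567/4$&$-450$&$0$&$-22599/16$&$0$\\
&(2,3)&$1$&$-3$&$-57$&$-213/2$&$-921$&$-18$&$-7491/4$&$-171$\\
&(1,4)&$1$&$-20$&$-68$&$-456$&$-1524$&$80$&$-7140$&$136$\\
&(2,4)&$1$&$-12$&$-108$&$-444$&$-2700$&$0$&$-9372$&$0$\\
&(3,4)&$1$&$-4$&$-148$&$-280$&$-4612$&$-48$&$-9532$&$-888$\\\hline
${\cal F}$&(111)&$-2$&$24$&$104$&$42$&$1614$&$-608$&$5333/4$&$-378$\\
&(112)&$-2$&$46$&$180$&$837/2$&$4436$&$-1300$&$69749/8$&$-1124$\\
&(211)&$-3$&$66$&$423$&$-999/4$&$12693$&$-5877$&$10939$&$-3882$\\\hline
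${\cal M}$&(111)&$0$&$16$&$106$&$257/2$&$1836$&$-622$&$1668$&$-474$\\
&(112)&$0$&$38$&$182$&$505$&$4658$&$-1314$&$72427/8$&$-1220$\\
&(211)&$0$&$32$&$428$&$393$&$13868$&$-5976$&$41293/4$&$-5182$\\\hline
${\cal N}/\ep^2$&(111)&$-6$&$14$&$68$&$307/2$\\
&(112)&$-8$&$32$&$104$&$628$\\
&(211)&$-24$&$60$&$516$&$1146$\\\hline
${\cal X}_{1,2}/\ep^2$&(111)&$6-6\ep$&$-12-6\ep$&$-48-60\ep$&$-78$\\
${\cal X}_{1,2}/\ep^2$&(112)&$8-16\ep$&$-32+16\ep$&$-56+16\ep$&$-522$\\
${\cal X}_1/\ep^2$&(211)&$24-48\ep$&$-48+48\ep$&$-456-48\ep$&$-546$\\
${\cal X}_2/\ep^2$&(211)&$24$&$-48-96\ep$&$-408-1008\ep$&$-798$\\\hline\hline
\end{tabular}
\caption{Expansions through $\ep^6$. The labels are $(v/\ep,L)$ for $\hat h$ and $(U_1U_2U_3)/\ep$ otherwise. In addition, ${\cal Y}=-6sU_1^2U_2^2U_3\zeta_3+O(\ep^7)$.}
\label{tab}
\end{table}

We now sum over the positions of the bubbles. With $n=n_1+n_2$, and the remaining bubbles on gluon 3 or on the outer propagators,
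\begin{align}
\mathfrak a_L={}&\sum_{n\le L-2}\big[(L-1-n){\cal Q}+{\cal V}\big]+\sum_{n=L-2}{\cal L}+(L-1){\cal Q}_{\rm gh}+\sum_{n\le L-3}\Big[\frac{\cal T}{\nu^2}-(L-2-n){\cal Q}'\Big]\nonumber\\
&-\frac12\sum_{l=0}^{L-3}(L-2-l)\,(\pi-\pi_s)(1+l\ep)+\delta_{L4}{\cal Q}'',\qquad
\mathfrak b_L=\sum_{l=0}^{L-3}(L-2-l)\,\pi(1+l\ep).
\end{align}
The sums over $n$ run over ordered pairs $(n_1,n_2)$. Define
\begin{gather*}
g_k=\Gamma(1+k\ep),\quad \hat g=\frac{g_1g_{-1}^2}{g_{-2}},\quad \Theta_L=\frac{g_{-L}\,\hat g^{L-2}}{g_{L-1}\,g_{-1}^L},\quad r=\frac{3\nu}{\omega(1-2\ep)},\quad \beta_f=-\frac23n_f,\\
X_L=\ep^2\Theta_L\mathfrak a_L,\qquad Y_L=\ep^2\Theta_L\mathfrak b_L .
\end{gather*}
At $\mu=Q/\bar N$, with $Z_a$ the $\overline{\rm MS}$ renormalization constant of the coupling, Eq.~(\ref{bare}) becomes
\begin{equation}\label{ren}
\ln S=4C_R\sum_L\big(a_sZ_ae^{-\gamma_E\ep}g_{-1}\big)^L\frac{(\beta_fr)^{L-2}}{L^2\ep^{L+2}}\Big[\ep\beta_fr\,\hat g\,\Theta_L+C_AX_L+C_FY_L\Big].
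\end{equation}
We have $X_1=Y_1=Y_2=0$ and $X_2=\ep(11-7\ep)/[\omega(1-2\ep)]+\hat h(\ep)-1$. Writing $\{c_0,c_1,\dots\}$ for $\sum_kc_k\ep^k$, the other coefficients through $\ep^6$ are
\begin{align*}
X_3={}&\big\{0,\tfrac{22}3,\tfrac{313}{18},\tfrac{1051}{27},\tfrac{29117}{324},\tfrac{420299}{1944},\tfrac{6331487}{11664}\big\}+\zeta_2\ep^2\{-4,0,1,-7,-24\}+\zeta_3\ep^3\{-28,9,40,-2\}\\
&+\zeta_4\ep^4\big\{{-66},\tfrac{27}2,\tfrac{381}4\big\}+\zeta_5\ep^5\{-369,63\}-38\zeta_2\zeta_3\ep^5-\big(\tfrac{4337}4\zeta_6+58\zeta_3^2\big)\ep^6,\\
X_4={}&\big\{0,11,29,\tfrac{5155}{72},\tfrac{80725}{432},\tfrac{1345777}{2592},\tfrac{23781961}{15552}\big\}+\zeta_2\ep^2\{-6,0,4,-40,-148\}+\zeta_3\ep^3\big\{{-42},124,\tfrac{1328}3,\tfrac{9167}{18}\big\}\\
&+\zeta_4\ep^4\{-135,186,927\}+\zeta_5\ep^5\big\{{-1188},\tfrac{3844}3\big\}-180\zeta_2\zeta_3\ep^5-\big(\tfrac{29449}6\zeta_6+228\zeta_3^2\big)\ep^6,\\
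Y_3={}&\big\{0,0,\tfrac32,\tfrac{45}4,\tfrac{383}8,\tfrac{2765}{16},\tfrac{18503}{32}\big\}-\zeta_3\ep^3\{12,18,48,96\}-\zeta_4\ep^4\{18,27,72\}-\zeta_5\ep^5\{84,126\}-(180\zeta_6+36\zeta_3^2)\ep^6,\\
Y_4={}&\big\{0,0,4,\tfrac{203}6,\tfrac{515}3,\tfrac{18385}{24},\tfrac{78289}{24}\big\}-\zeta_3\ep^3\{36,72,186,255\}-\zeta_4\ep^4\{54,108,279\}-\zeta_5\ep^5\{372,864\}-(840\zeta_6+564\zeta_3^2)\ep^6 .
\end{align*}

The poles of $\ln S$ are subtracted additively, so $c_4$ is the $a_s^4\ep^0$ term of Eq.~(\ref{ren}). This is our main result:
\begin{align}
c_4={}&C_RC_An_f^2\Big(\frac{34047827}{419904}-\frac{244903}{17496}\zeta_2+\frac{120086}{729}\zeta_3+\frac{221}9\zeta_4-\frac{160}9\zeta_2\zeta_3-\frac{2824}{45}\zeta_5-\frac{2369}{18}\zeta_6-\frac{316}{27}\zeta_3^2\Big)\nonumber\\
&+C_RC_Fn_f^2\Big(\frac{1502545}{5832}+\frac{299}{81}\zeta_2-\frac{19879}{243}\zeta_3-\frac{589}{27}\zeta_4-\frac{80}9\zeta_2\zeta_3-\frac{2056}{27}\zeta_5+\frac{61}3\zeta_6-\frac{356}9\zeta_3^2\Big)\nonumber\\
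&+C_Rn_f^3\Big({-\frac{10328}{6561}}-\frac4{81}\zeta_2-\frac{1820}{243}\zeta_3-\frac{40}{81}\zeta_4+\frac8{27}\zeta_2\zeta_3-\frac{92}{135}\zeta_5\Big)+(\text{terms in }n_f^1,n_f^0).\label{c4}
\end{align}
It applies to DY production with $C_R=C_F$, and to Higgs boson production in gluon fusion with $C_R=C_A$.

The calculation uses no soft anomalous dimension or lower-order soft constant as input, so these provide checks. Equation~(\ref{ren}) gives the two-loop constant \cite{KM} and the complete fermionic part of $c_3$ \cite{AMRR,Li14}. For example,
\begin{equation*}
c_3\big|_{C_RC_An_f}=-\frac{412765}{6561}+\frac{2638}{729}\zeta_2+\frac{1216}{81}\zeta_3+\frac{928}{27}\zeta_4-\frac89\zeta_2\zeta_3-\frac{16}3\zeta_5 .
\end{equation*}
At four loops, the $n_f^2$ poles from $\ep^{-5}$ to $\ep^{-1}$ agree with the renormalization group prediction. The last two give
\begin{align*}
A_4\big|_{C_RC_An_f^2}&=\frac{923}{81}-\frac{608}{81}\zeta_2+\frac{2240}{27}\zeta_3-\frac{112}3\zeta_4,\\
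f_4\big|_{C_RC_An_f^2}&=\frac{27875}{17496}-\frac{15481}{729}\zeta_2+\frac{32152}{243}\zeta_3+\frac{388}9\zeta_4-\frac{224}9\zeta_2\zeta_3-112\zeta_5,
\end{align*}
in agreement with Refs.~\cite{cusp,DMV}. The fermionic two-loop self-energy agrees with Ref.~\cite{RUVV}. The poles do not test the weight-six terms of the integrals, which are checked separately in the Appendix.

To obtain the cross section, we restore $\ell=\ln(\mu^2\bar N^2/Q^2)$ from $d\ln S/d\ln\mu^2=A\ell+f$ and set $\mu=Q$. The $\delta(1-z)$ coefficient follows from the replacement $e^{t\ell}\to e^{2\gamma_Et}/\Gamma(1-2t)$. The four-loop quark form factor \cite{LSSS,FF4} enters through the $a_s^4$ term of $\ln C$ at $q^2=-\mu^2$:
\begin{align*}
&C_FC_An_f^2\Big({-\frac{689230799}{839808}}-\frac{26318309}{34992}\zeta_2+\frac{719659}{1458}\zeta_3-\frac{18431}{54}\zeta_4-\frac{956}{27}\zeta_2\zeta_3+\frac{22874}{135}\zeta_5+\frac{5789}{108}\zeta_6-\frac{622}{27}\zeta_3^2\Big)\\
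&+C_F^2n_f^2\Big({-\frac{6366847}{11664}}+\frac{368}3\zeta_2-\frac{351071}{486}\zeta_3+\frac{52039}{162}\zeta_4+\frac{2120}{27}\zeta_2\zeta_3+\frac{3796}{27}\zeta_5+\frac{4729}{54}\zeta_6+\frac{506}9\zeta_3^2\Big)\\
&+C_Fn_f^3\Big(\frac{1865531}{52488}+\frac{19766}{729}\zeta_2+\frac{104}{243}\zeta_3+\frac{1522}{81}\zeta_4+\frac49\zeta_2\zeta_3-\frac{106}{135}\zeta_5\Big).
\end{align*}
We continue it to $q^2=Q^2$ with its renormalization group equation and include the products of lower orders. In the normalization of Ref.~\cite{AMRR},
\begin{align}
\Delta^{\rm SV}_{q,4}\big|_\delta={}&C_FC_An_f^2\Big({-\frac{6066509}{3888}}+\frac{294023}{162}\zeta_2+\frac{10051}{27}\zeta_3+\frac{35096}{27}\zeta_4-\frac{1400}9\zeta_2\zeta_3-\frac{12820}{27}\zeta_5-\frac{5321}{27}\zeta_6-\frac{520}9\zeta_3^2\Big)\nonumber\\
&+C_F^2n_f^2\Big({-\frac{279583}{1944}}+\frac{30409}{729}\zeta_2-\frac{1160926}{729}\zeta_3-\frac{26444}{81}\zeta_4+\frac{203776}{81}\zeta_2\zeta_3-\frac{55904}{27}\zeta_5-\frac{13390}{27}\zeta_6+\frac{30992}{27}\zeta_3^2\Big)\nonumber\\
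&+C_Fn_f^3\Big(\frac{202691}{2916}-\frac{7936}{81}\zeta_2+\frac{532}{27}\zeta_3-\frac{4796}{81}\zeta_4-\frac{736}{27}\zeta_2\zeta_3+\frac{1168}{27}\zeta_5\Big)+(\text{terms in }n_f^1,n_f^0).\label{D4}
\end{align}
We have omitted the terms in which the photon couples to a closed quark loop, because they do not involve $c_4$. As at three loops, the largest denominators cancel between the soft and virtual parts. In the first line, $419904$ reduces to $3888$ in the rational term and $17496$ reduces to $162$ in the $\zeta_2$ term.

Numerically, the three brackets of Eq.~(\ref{c4}) are $31.618$, $8.758$ and $-11.314$. Those of Eq.~(\ref{D4}) are $2195.6$, $1638.7$ and $-141.1$. For three colors, the terms of Eq.~(\ref{D4}) add up to $11695.6\,n_f^2-188.1\,n_f^3$. We do not quote hadronic cross sections, since the missing terms need not be small for $n_f=5$.

In summary, we have computed the four-loop threshold soft constant for all color structures with at least two quark loops, and with it the $n_f^2$ and $n_f^3$ parts of the N$^4$LO $\delta(1-z)$ term in DY production. The constant is universal, so it also supplies the missing $n_f^2$ soft input for Higgs boson production. Completing the N$^4$LO SV cross section requires the $n_f^1$ and $n_f^0$ terms, including the quartic Casimirs, which we have not obtained. Equation~(\ref{c4}) offers a gauge invariant test for the calculations now in progress \cite{Banik}.

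\medskip
\textit{Appendix.}---The sum in $\hat h$ expands directly in multiple zeta values, for which we use the standard relations through weight six. For the other integrals write $A_i=1+\delta_i$, where $\delta_i=-V_i^2\,{\rm Li}_2(y)+O(\ep^3)$. Terms linear in the $\delta_i$ are single sums, because the moments of $t^\ep$ cancel the Pochhammer symbol $(\nu)_n$. Bilinear terms are needed to three orders in $\ep$, and trilinear terms only at leading order. Both are iterated integrals of $dy/y$ and $dy/\yb$, which we evaluate with shuffle products. We use the abbreviations
\[
\pi_\ep=g_1g_{-1},\quad s_i=\frac{\sin\pi V_i}{\pi V_i},\quad \Sigma=U_1^2+U_1U_2+U_2^2,\quad \rho=sU_1U_2,\quad I=\tfrac{31}6\zeta_6-3\zeta_3^2 .
\]
Then
\begin{align*}
[A_i]_1&=\frac{\pi_\ep s_i}\ep,\qquad [R_i]_0=-V_i^2\pi_\ep\sum_{n\ge1}\frac1{n(n-\ep)}\prod_{l<n}\Big(1-\frac{V_i^2}{l^2}\Big),\\
[R_i\delta_j]_0&=V_i^2V_j^2\Big[\tfrac54\zeta_4+\ep\big(\zeta_2\zeta_3-\tfrac12\zeta_5\big)+\ep^2\big(\tfrac{109}{48}\zeta_6+\zeta_3^2\big)-V_i^2I-V_j^2\big(\tfrac{21}{16}\zeta_6-I\big)\Big],\\
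\mu_i\equiv[R_iA_jA_k]_0&=[R_i]_0+[R_i\delta_j]_0+[R_i\delta_k]_0-\tfrac{35}{24}\rho^2\zeta_6,\\
\mu_0\equiv[A_1A_2A_3]_1&=\frac{\pi_\ep}\ep\Big[1-2\Sigma\zeta_2+4\Sigma^2\zeta_4+2\ep\Sigma^2\zeta_5+(5\ep^2\Sigma^2-3\Sigma^3-\rho^2)\zeta_6-2\ep^2\Sigma^2\zeta_3^2\Big],\\
[R_1R_2R_3]_0&=-\rho^2\Big[6\zeta_4+21\ep\zeta_5+\ep^2(53\zeta_6+9\zeta_3^2)-\Sigma(\zeta_6+8\zeta_3^2)\Big].
\end{align*}
With $\bar P=sP-UB_3$, the total derivatives $\theta(t^\ep X)$ give
\begin{align}
&\ep[A_1A_2A_3]=\mu_1+\mu_2+\mu_3,\qquad [R_iR_jA_k]_0=-V_iV_j\mu_0-\frac{b_i+b_j-b_k}{2{\cal C}},\nonumber\\
&\ep[A_1A_2\Lambda]+\big[(B_1A_2+A_1B_2)\Lambda+A_1A_2\bar P\big]_0=0,\nonumber\\
&\big[(2U_1A_2+B_2)B_1\Lambda+B_1A_2\bar P\big]_0-U_1u_1[A_1A_2\Lambda]=\frac{s\,b_1\hat h(s)}{\cal C}\qquad\text{and }(1\leftrightarrow2),\nonumber\\
&u_3[A_1A_2\Lambda]+\big[A_1A_2(U_3P-\bar P)+(B_1A_2+A_1B_2)P\big]_0=-\frac{U_3b_3\hat h(v)}{s\,{\cal C}} .\label{ibp}
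\end{align}

Next put $Z=\cA-A_3$. Equation~(\ref{Aode}) gives
\[
yZ'=-s+s^2\Big[U\,{\rm Li}_2(y)-U_3\int_0^y\frac{dy'\ln y'}{1-y'}\Big]+\dots,
\]
and the pole of $E$ at $z=0$ gives $Z(1)=(s/U)A_3(1)[1-\hat h(s)]$. We separate the part of ${\cal F}$ with $A_1=A_2=1$ and simplify it by integrating Eq.~(\ref{Aode}) once. The result is
\begin{align*}
{\cal F}={}&-s\mu_0-\frac{U_3}s\big(\mu_3-[R_3]_0\big)+s[\cA]_1-\frac sU[A_3]_1\big(s+U_3\hat h(v)\big)+U\,[(A_1A_2-1)Z]_1\\
&+sUU_3(U_1^2+U_2^2)\Big[5\zeta_2\zeta_3-\tfrac{15}2\zeta_5+\big(\tfrac12\ep-\tfrac13\Ub+\tfrac{35}8U_3\big)\zeta_6+\tfrac12(\ep-3\Ub)\zeta_3^2\Big],
\end{align*}
where
\begin{align*}
[(A_1A_2-1)Z]_1={}&\sum_{i=1,2}\Big\{\frac{\pi_\ep}\ep(s_i-1)Z(1)+s^2U_i^2\big(UI+\tfrac98U_3\zeta_6\big)\\
&\qquad-s\pi_\ep U_i^2\Big[\tfrac34\zeta_4+\ep\big(3\zeta_2\zeta_3-\tfrac{11}2\zeta_5\big)+\ep^2\big(\zeta_3^2-\tfrac43\zeta_6\big)-\tfrac3{16}U_i^2\zeta_6\Big]\Big\}\\
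&+sU_1^2U_2^2\Big[\Big(\frac{35(2U_3-\ep)}{8\ep}+\frac{221}{24}\Big)\zeta_6-6\zeta_3^2\Big].
\end{align*}
Integrating the Frobenius series of Eq.~(\ref{Aode}) term by term gives
\begin{align*}
[\cA]_1&=\frac{\pi_\ep}\ep\Big\{\big(1+s\Psi+s\psi(1)-s\psi(\nu)\big)\big(1+sU_3\,\Omega(0)\big)-sU\,\Omega(0)-s^2U_3\,\Omega'(0)+\Ub s^3\,\Omega_2\Big\},\\
\Omega(\delta)&=\sum_{n\ge1}o_n(\delta),\qquad \Omega_2=\sum_{n\ge k\ge1}\frac{o_n(0)}{k(k-\ep)}\prod_{l<k}\frac{(l-s)(l+\Ub)}{(l-\ep)(l+U_3)},\\
o_n(\delta)&=\frac{n+\delta-\ep}{(n+\delta)^2(n+\delta+\Ub)}\prod_{l<n}\frac{(l+\delta+s)(l+\delta+U_3)(l+\delta-\ep)}{(l+\delta)^2(l+\delta+\Ub)} .
\end{align*}

The remaining integrals are needed only through weight four. They follow from Eqs.~(\ref{ibp}) together with
\begin{align*}
{\cal F}&=-s\mu_0-U[A_1A_2A_3]_0-\frac{U_3}s\mu_3+U[A_1A_2Z]_1-\frac Us[A_1A_2\,yZ']_0,\\
\ep[A_1A_2Z]&=\big[(R_1A_2+A_1R_2)Z+A_1A_2\,yZ'\big]_0,\\
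[R_1A_2Z]_0&=-sU_1^2\big[\zeta_3+(\tfrac14\ep+5U_3)\zeta_4\big],\\
[R_1R_2P]_0&=sU_1^2U_2^2\big[2\zeta_3+(6U_3+\tfrac52\ep-\tfrac12\Ub)\zeta_4\big].
\end{align*}

The weight-six terms can be checked because $B_i=\ep\,\yb^{-\ep}$ when $U_i=\ep$. For $U_1=U_2=\ep$, the integral $[B_1B_2B_3]_0$ reduces to $[B_1B_2A_3]_0$ and $\Gamma$ functions, which tests $[R_1R_2R_3]_0$. In the same case, Eqs.~(\ref{ibp}) express ${\cal F}$ through the different sum $\int_0^1dy\,y^{-1-\ep}\yb^{-\ep}\cA$. For the case $(211)$ we recomputed $[\cA]_1$ by solving Eq.~(\ref{Aode}) in iterated integrals, and evaluated $[A_1B_2A_3]_0$ directly. All these evaluations agree with the expansions above.

\end{document}
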